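\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}

\title{A Short Proof of the Rearrangement Inequality Around Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drewitz, Sousi and Sun proved that the mass which a random walk on $\R^d$ loses to a sequence of traps can only decrease when the traps, the step densities and the initial density are symmetrically rearranged. We give a shorter proof of this inequality in its full generality. The inequality serves as its own induction hypothesis. Once the first trap has been enlarged, which costs nothing, the induction step is a single application of Riesz's inequality. We need no auxiliary order on densities, and no approximation of the traps or of the initial density.

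\medskip
\noindent\emph{Keywords:} random walk, rearrangement inequality, Riesz inequality, sausage, trapping problem.
\end{abstract}

\section{Introduction}
\subsection{Rearrangement Inequality}

Consider a random walk $(X_i)_{i\geq 0}$ on $\R^d$ with $X_0=0$, whose $i$-th step has density $p_i$, and let $A_0,\dots,A_n$ be sets of finite volume. The starting points $x$ for which $x+X_i\in A_i$ at every time $i\leq n$ form the set $\bigcap_i(A_i-X_i)$. By the Brascamp--Lieb--Luttinger inequality~\cite{BLL74}, its expected volume can only increase when the $A_i$ and the $p_i$ are rearranged around the origin.

Now regard the $A_i$ as traps. The starting points from which the walk is caught form the sausage $\bigcup_i(A_i-X_i)$, and Drewitz, Sousi and Sun~\cite{DSS14} showed that the same rearrangement can only decrease its expected volume. Since a surviving walk is confined to the complements $A_i^c$, they call this a rearrangement around infinity. Our purpose is to simplify the proof of their result.

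Throughout, sets and functions are measurable, $|A|$ is the volume of $A$, and $0\cdot\infty=0$.

\begin{defin}
For $A\subset\R^d$, let $A^*$ be the centered open ball of volume $|A|$, with $A^*:=\R^d$ if $|A|=\infty$. The symmetric decreasing and the symmetric increasing rearrangement of $f:\R^d\to[0,\infty)$ are
\begin{equation}\label{layer}
f^*:=\int_0^\infty 1_{\{f>t\}^*}\,\dd t
\qquad\text{and}\qquad
f_*:=\int_0^\infty \big(1-1_{\{f<t\}^*}\big)\,\dd t .
\end{equation}
\end{defin}

If the stars are erased from the sets, then both integrals equal $f$. Since $\{1-g<t\}=\{g>1-t\}$, we also have
\begin{equation}\label{flip}
(1-g)_*=1-g^*\qquad\text{for all } g:\R^d\to[0,1].
\end{equation}

In the general form of the inequality, the walk starts from a density $\phi$, is killed at time $i$ with probability $V_i(X_i)$, and has kernels $p_j$ which need not be integrable. The total killed mass is
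\[
W_n(\phi,V_\cdot,p_\cdot):=\idotsint \phi(x_0)\Big(1-\prod_{i=0}^n\big(1-V_i(x_i)\big)\Big)\prod_{j=1}^n p_j(x_j-x_{j-1})\prod_{i=0}^n\dd x_i\ \in[0,\infty].
\]

\begin{teo}[{\cite[Theorem 1.2]{DSS14}}]\label{T:main}
Let $n\geq 0$. For all $\phi,p_1,\dots,p_n:\R^d\to[0,\infty)$ and all $V_0,\dots,V_n:\R^d\to[0,1]$,
\begin{equation}\label{main}
W_n(\phi,V_\cdot,p_\cdot)\ \geq\ W_n(\phi_*,V^*_\cdot,p^*_\cdot).
\end{equation}
\end{teo}

\begin{rmk}
In \cite{DSS14}, $\phi_*$ is defined as $\sigma-(\sigma-\phi\wedge\sigma)^*$, where $\sigma:=\sup\{t\geq 0:|\{\phi<t\}|<\infty\}$. For $\sigma<\infty$ this is the function in \eqref{layer}: the integrand there vanishes for $t>\sigma$, and $\{\phi<t\}=\{\sigma-\phi\wedge\sigma>\sigma-t\}$ for $t\leq\sigma$. Formula \eqref{layer} also makes sense when $\sigma=\infty$, and our proof covers that case.
\end{rmk}

For $d=1$, $\phi\equiv1$ and $p_j=p_j^*$, the inequality is due to Friedberg and Luttinger~\cite{FL76}; see \cite{MH06} for higher dimensions. Peres and Sousi~\cite{PS12} obtained it for steps uniform on centered balls from an inequality on the sphere~\cite{BS01}, and deduced an isoperimetric inequality for the Wiener sausage. Dareiotis~\cite{D16} later reproved the latter by PDE methods. In \cite{DSS14}, Theorem~\ref{T:main} is the source of comparison results for Poisson fields of L\'evy traps and for capacities of L\'evy processes. We do not repeat those deductions.

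The only earlier proof of the full theorem that we know is the one in \cite{DSS14}. It first normalizes $\phi$ and approximates the data so that $1-\phi$, the $V_i$ and the $p_j$ are integrable. It then introduces an order, called symmetric domination, and follows the density of the surviving walk forward in time. Two key lemmas show that the order is preserved by a trap and by a convolution.

Our proof removes the first step of the walk instead, and rests on two observations. First, the walk from time $1$ on is another instance of the same problem, so \eqref{main} is already strong enough to be the induction hypothesis. Second, if $\phi$ is the indicator of $A^c$, then the trap at time $0$ may be enlarged to contain $A$. This trap then contributes only a volume, which rearrangement does not increase. As a result the order and its two preservation lemmas are not needed, and only the kernels are truncated.

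Several ingredients are taken from \cite{DSS14}: the use of induction on $n$ together with Riesz's inequality, the decomposition into level sets, and the view of $1-\phi$ as a trap. The two facts we use about convolutions are standard, and we include their proofs. Lemma~\ref{L:riesz} is the majorization form of Riesz's inequality (see e.g.~\cite{WM14}), and Lemma~\ref{L:mono} comes down to the monotonicity stated in \cite[Lemma A.4]{DSS14}.

\subsection{Outline}
Section~\ref{S:proof} contains the proof of Theorem~\ref{T:main}. Appendix~\ref{S:app} verifies that the killing probability of the rearranged walk is radially nonincreasing.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

The one result we quote is Riesz's inequality \cite[Theorem 3.7]{LL01}: for nonnegative integrable functions $f_1,f_2,f_3$ on $\R^d$,
\begin{equation}\label{riesz}
\int (f_1*f_2)\,f_3\ \leq\ \int (f_1^* * f_2^*)\,f_3^* .
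\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}]
As $m\to\infty$, the level sets of $(p_j\wedge m)1_{\{|x|<m\}}$ increase to those of $p_j$, so the rearrangements of these functions increase to $p_j^*$. By monotone convergence we may therefore take each $p_j$ to be integrable. Both sides of \eqref{main} are homogeneous in $p_j$ and vanish if $\int p_j=0$. Hence we may assume that the $p_j$, and with them the $p_j^*$, are probability densities.

We use induction on $n$. For $n\geq1$, let
\begin{equation}\label{v}
v(x_1):=\idotsint\Big(1-\prod_{i=1}^n\big(1-V_i(x_i)\big)\Big)\prod_{j=2}^n p_j(x_j-x_{j-1})\prod_{i=2}^n\dd x_i
\end{equation}
be the probability that a walk located at $x_1$ at time $1$ is killed at one of the times $1,\dots,n$. Define $\bar v$ in the same way from the $V_i^*$ and $p_j^*$. By \eqref{flip}, the theorem for $n-1$ steps with initial density $1-g$ says that
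\begin{equation}\label{IH}
\int(1-g)\,v\ \geq\ \int(1-g^*)\,\bar v\qquad\text{for all } g:\R^d\to[0,1].
\end{equation}
For $n=0$, set $v=\bar v=0$ and let $p_1$ be any probability density. Then \eqref{IH} is trivial, so what follows proves the base case as well.

The quantity $W_n$ is linear in $\phi$ and affine in $V_0$. By \eqref{layer} and Tonelli's theorem, applied with $A=\{\phi<t\}$ for $t>0$ and $B=\{V_0>s\}$ for $0<s<1$, it is enough to treat the case
\[
\phi=1_{A^c},\quad V_0=1_B,\qquad\qquad \phi_*=1_{(A^*)^c},\quad V_0^*=1_{B^*}.
\]
\emph{We may further assume that $A\subset B$.} Indeed, no mass starts in $A$, so replacing $B$ by $A\cup B$ leaves the left side of \eqref{main} unchanged. It can only enlarge $B^*$, and so can only increase the right side.

Now the mass in $B\setminus A$ is killed at time $0$. The mass in $B^c$ survives, and one step later it has density $p_1*1_{B^c}=1-p_1*1_B$. The same applies to the rearranged walk, because $A^*\subset B^*$. Thus, with $g:=p_1*1_B$ and $\bar g:=p_1^* *1_{B^*}$,
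\[
W_n(\phi,V_\cdot,p_\cdot)=|B\setminus A|+\int(1-g)\,v,
\qquad
W_n(\phi_*,V^*_\cdot,p^*_\cdot)=|B^*\setminus A^*|+\int(1-\bar g)\,\bar v .
\]
The two volumes are equal if $|A|<\infty$, and otherwise the second is $0$. It remains to compare the integrals. If $|B|=\infty$, then $\bar g\equiv1$ and the second integral is $0$. If $|B|<\infty$, then
\[
\int(1-g)\,v\ \geq\ \int(1-g^*)\,\bar v\ \geq\ \int(1-\bar g)\,\bar v .
\]
The first inequality is \eqref{IH}. For the second, $\bar v$ is radially nonincreasing by Lemma~\ref{L:mono}, so Lemma~\ref{L:riesz} below gives $\int g^*\bar v\leq\int\bar g\,\bar v\leq|B|<\infty$.
\end{proof}

The following restatement of \eqref{riesz} was used in the last line.

\begin{lem}\label{L:riesz}
Let $p$ be a probability density, let $|B|<\infty$, and let $h:\R^d\to[0,1]$ be radially nonincreasing. Then
\[
\int (p*1_B)^*\,h\ \leq\ \int (p^* *1_{B^*})\,h .
\]
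\end{lem}

\begin{proof}
Since $h=\int_0^1 1_{\{h>t\}}\,\dd t$, we may take $h=1_D$, where $D$ is a centered ball or $\R^d$. For $D=\R^d$, both sides equal $|B|$. Otherwise put $g:=p*1_B$ and $\tau:=\inf\{t\geq0:|\{g>t\}|\leq|D|\}$. As $g$ is integrable, $|\{g>\tau\}|\leq|D|\leq|\{g\geq\tau\}|$, so there is a set $E$ with $\{g>\tau\}\subset E\subset\{g\geq\tau\}$ and $|E|=|D|$. Each set $\{g>t\}$ either contains $E$ or is contained in $E$. Hence
\[
\int_D g^*=\int_0^\infty\min\big(|D|,|\{g>t\}|\big)\,\dd t=\int_E p*1_B\ \leq\ \int_D p^* *1_{B^*},
\]
where the inequality is \eqref{riesz} with $f_3=1_E$.
\end{proof}

\begin{rmk}
The argument also allows several traps at each time, each rearranged separately, as in \cite[Remark 2.3]{DSS14}. One reduces the traps at time $0$ to sets $B_1,\dots,B_l$ and replaces them by the single trap $B=A\cup B_1\cup\dots\cup B_l$, whose rearrangement contains every $B_k^*$. The only other change is that the recursion in Lemma~\ref{L:mono} has one factor for each trap.
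\end{rmk}

\appendix
\section{A Property of Symmetric Rearrangements}\label{S:app}

\begin{lem}\label{L:mono}
If $p_2,\dots,p_n$ are probability densities, then the function $\bar v$, given by \eqref{v} with $V_i^*$ and $p_j^*$ in place of $V_i$ and $p_j$, is radially nonincreasing.
\end{lem}

\begin{proof}
Since the $p_j^*$ are even, $\bar v=w_1$, where the functions $w_i:\R^d\to[0,1]$ are defined by
\[
w_n=V_n^*,\qquad 1-w_i=(1-V_i^*)\,(1-p_{i+1}^* *w_{i+1})\quad\text{for } 1\leq i<n.
\]
A product of nonnegative radially nondecreasing functions is radially nondecreasing. So it suffices to check that the convolution of two nonnegative radially nonincreasing functions is radially nonincreasing. By passing to level sets, we need only consider $(1_D*1_{D'})(x)=|D\cap(x+D')|$ for centered balls $D$ and $D'$, possibly of infinite radius. This volume depends only on $|x|$. On each line parallel to $x$, the sets $D$ and $x+D'$ cut out intervals of fixed lengths whose midpoints are $|x|$ apart, and the overlap of these intervals is nonincreasing in $|x|$.
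\end{proof}

\end{document}
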